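# The breakdown point of efficient recovery from corrupted rank-one measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study recovery of a low-rank positive semidefinite matrix from Gaussian rank-one measurements when an adversary changes a fraction $\varepsilon$ of them. With unlimited computation, any $\varepsilon<1/2$ can be tolerated. We show that efficient algorithms face a different sharp threshold, which for real phase retrieval is an explicit constant $\varepsilon_*\approx0.2263$. Below $\varepsilon_*$, a polynomial-time algorithm recovers every signal in $\mathbb R^n$ from $O(n)$ measurements. Above it, statistical-query algorithms and low-degree tests need $n^{2-o(1)}$. We characterize the corresponding threshold for every fixed rank and every measurement budget $n^{\ell+o(1)}$ with $\ell$ a positive integer. We also determine the breakdown point of the convex program Robust-PhaseLift, and show that it tolerates a constant fraction of adversarial outliers with the optimal $O(nr)$ measurements at every rank $r$.

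## 1. Introduction

Let $\mathcal P_r$ be the set of $n\times n$ positive semidefinite matrices of rank at most $r$. We observe independent vectors $a_1,\dots,a_m\sim N(0,I_n)$ and

$$z_i=a_i^TXa_i+\beta_i+e_i,\qquad X\in\mathcal P_r,\quad \|\beta\|_0\le\varepsilon m,\quad \omega:=\|e\|_1/m. \tag{1}$$

The matrix $X$, the outliers $\beta$ and the noise $e$ may depend arbitrarily on all the $a_i$. The case $r=1$ is phase retrieval.

Li, Sun and Chi [1] asked for recovery that is computationally efficient, robust to outliers, and optimal in the number of measurements. We determine how far these three goals are compatible. If efficiency is dropped, then for fixed rank $O(n)$ measurements suffice for every $\varepsilon<1/2$ (Lemma 5). No method can pass $1/2$, since half of the measurements could come from another matrix.

### 1.1 Previous results

The paper [1] analyzes *Robust-PhaseLift*:

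$$\hat X\in\arg\min_{Y\succeq0}\ \sum_i|z_i-a_i^TYa_i|. \tag{2}$$

It proves recovery of a fixed $X$ when $m\gtrsim nr^2$, $\varepsilon\lesssim1/r$, and the outliers have random support and signs. Nonconvex methods are known to converge locally with $m\gtrsim nr$ [9].

For $r=1$, efficient algorithms tolerate a small constant fraction of outliers with linear or nearly linear $m$ [2, 3], even when sensing vectors are also corrupted [4]. Fractions up to $1/4$ are treated in [7, 8], but there the outlier positions cannot depend on the $a_i$.

The sharp results are due to Huang, Li and Xu. They obtained the threshold $0.1185$ for (2) with $r=1$, assuming fixed support and random signs, and conjectured that it holds for arbitrary outliers [5]. In the fully adversarial model they showed that the global minimizer of a nonconvex amplitude loss has threshold $0.2043$ [6]. That result does not supply an efficient algorithm.

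Computational barriers are known for the error rate of noisy linear regression with corrupted responses [10]. To our knowledge, no sharp computational threshold for the outlier fraction in (1) was known.

### 1.2 New results

Call the problem **efficiently solvable with $m$ measurements** if there is an iterative algorithm, with polynomial cost per iteration, whose iterates satisfy

$$\|X_T-X\|_F\le C\left(2^{-T}\|X\|_F+\omega\right). \tag{3}$$

This must hold with probability $1-o(1)$, simultaneously for all $X,\beta,e$ in (1), with $C$ independent of $n$ and $m$. We count real operations, with elementary functions at unit cost and singular value decompositions at cubic cost.

Our lower bounds use two standard models [15, 17]. Given a function $f$ of one sample, with values in $[0,1]$ and mean $p$, the oracle $\mathrm{VSTAT}(m)$ may return any number within $\max\{1/m,\sqrt{p(1-p)/m}\}$ of $p$.

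Call the problem **hard below $n^\kappa$** if there are a random $X\in\mathcal P_r$, laws $P_X$ of a pair $(a,z)$, and a reference law $P_0$ with the following properties. Under $P_X$, the vector $a$ is standard Gaussian and $z\ne a^TXa$ with a fixed probability smaller than $\varepsilon$. For every $\delta>0$ there is $c>0$ such that, when $m\le n^{\kappa-\delta}$:

- **Statistical queries.** Against a suitable $\mathrm{VSTAT}(m)$ oracle, any algorithm making at most $\exp(n^c)$ queries achieves $\|\hat X-X\|_F\le c\|X\|_F$ with probability $o(1)$.
- **Low degree.** Let $f$ be a function of $m$ samples that is a polynomial of degree at most $n^c$ in the $a_i$, with arbitrary dependence on the $z_i$. Then $|\mathbb E_X\mathbb E_{P_X^{\otimes m}}f-\mathbb E_{P_0^{\otimes m}}f|\le o(1)\,(\operatorname{Var}_{P_0^{\otimes m}}f)^{1/2}$.

Let $\tau_*\approx0.9927$ be the unique root in $(0,1)$ of

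$$\sqrt{1+\tau}\,e^{-\tau/2}+\sqrt{1-\tau}\,e^{\tau/2}=1, \tag{4}$$

and put

$$\varepsilon_*=\mathbb P\left(|g^2-1|>\tau_*\right)\approx0.2263,\qquad g\sim N(0,1).$$

**Theorem 1 (phase retrieval).** Let $r=1$.

1. If $\varepsilon<\varepsilon_*$, the problem is efficiently solvable with $m\ge C(\varepsilon)n$ measurements.
2. If $\varepsilon>\varepsilon_*$, it is hard below $n^2$.
3. There is $\varepsilon_{**}>\varepsilon_*$ such that for $\varepsilon<\varepsilon_{**}$ it is efficiently solvable with $m\ge n^2\log^2n$ measurements.

In these models, the number of measurements needed therefore jumps from $\Theta(n)$ to $n^{2\pm o(1)}$ at $\varepsilon_*$.

The general threshold is the cost of hiding moments. Let $h$ and $g$ be independent standard Gaussian vectors. They represent the directions an algorithm has found and those it has not. A real random variable $Z$, jointly distributed with them, is **$k$-hiding** if

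$$\mathbb E[q(g)\mid h,Z]=\mathbb E\,q(g)\quad\text{for every polynomial $q$ of degree at most }k.$$

For a polynomial $p(h,g)$, define

$$c_k(p)=\inf_{Z\ k\text{-hiding}}\mathbb P\big(Z\ne p(h,g)\big),\qquad
\varepsilon_k(r)=\inf_{\substack{A,B\in\mathbb R^{r\times r}\\B\ne0}}c_k\big(\|Ah+Bg\|^2\big).$$

**Theorem 2 (every fixed rank).** Fix positive integers $r,\ell,k$.

1. If $\varepsilon<\min\{1/2,\varepsilon_{2\ell}(r)\}$, the problem is efficiently solvable with $m\ge C(\varepsilon,r)n$ measurements when $\ell=1$, and with $m\ge n^\ell\log^2n$ when $\ell\ge2$. An iteration costs $O(mn^{2\ell})$. For $\ell=1$ the failure probability is at most $3e^{-n}$.
2. If $\varepsilon>\varepsilon_k(r)$, the problem is hard below $n^{(k+1)/2}$.
3. $\inf_r\varepsilon_k(r)\to1$ as $k\to\infty$.

Thus the efficient breakdown point with $n^{\ell+o(1)}$ measurements is exactly $\min\{1/2,\varepsilon_{2\ell}(r)\}$ in these models. By part 3, one exponent $\ell$, independent of $r$, gives polynomial-time recovery for every $\varepsilon<1/2$.

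The last theorem allows the rank to grow. For a nonzero Gaussian quadratic form $Q=a^THa$, choose $\tau$ with $\mathbb E|Q|\mathbf 1_{|Q|>\tau}=\frac12\mathbb E|Q|$, and set $\theta(Q)=\mathbb P(|Q|>\tau)$. Let $s_r$ be the infimum of $\theta(Q)$ over nonzero symmetric $H$, of any size, with at most $r$ negative eigenvalues.

**Theorem 3 (Robust-PhaseLift).** Let $\gamma=s_r-\varepsilon>0$ and $m\ge C\gamma^{-2}nr$, where $C$ is absolute. With probability at least $1-e^{-n}$, for all $X,\beta,e$, every solution of (2) satisfies
$$\|\hat X-X\|_F\le6\omega/\gamma.$$
If $\varepsilon>s_r$, then with probability tending to one as $n,m\to\infty$ there is an instance with $e=0$ for which $X$ does not solve (2). For every $r$,
$$1/17\le s_r<0.112,\qquad s_r\le\varepsilon_2(r).$$

This removes the rank losses and the randomness assumptions on the outliers in [1]. It also disproves the conjectured value $0.1185$ of [5].

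**Scope.** The lower bounds are unconditional in the two models above, but they are not lower bounds against all polynomial-time algorithms. The constants in Theorem 2(1) come from compactness, and the algorithm is not meant to be practical. We do not evaluate $\varepsilon_2(r)$ for $r\ge2$.

**Ideas used.** Conditional moments are known to govern the complexity of Gaussian index models [11, 12]. Growing a subspace from conditional moments, including under label noise, is the method of [13, 14]. Those works use independent samples, and the robust algorithm of [14] uses $n^{O(k)}$ of them. Here we need the exact exponent and exact recovery from one sample, which the adversary sees in full. Section 4 follows the hidden-direction method of [11, 14, 15, 16]. Section 6 uses the $\ell_1$ balance principle of [5, 18] and the observation that positivity can replace trace minimization [19].

**Notation.** We write $\hat{\mathbb E}$ for the average over $i\le m$, $P_V$ for orthogonal projection onto $V$, and $\phi$ for the standard normal density. The operator and nuclear norms are $\|\cdot\|$ and $\|\cdot\|_*$.

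Let $\mathrm{He}_j$ be the *orthonormal* Hermite polynomial. Let $\mathcal H_j(a)$ be the symmetric tensor with $\langle\mathcal H_j(a),u^{\otimes j}\rangle=\mathrm{He}_j(\langle a,u\rangle)$ for unit $u$. For Gaussian $a$ it is isotropic in the space of symmetric tensors, so $\mathbb E\langle\mathcal H_j(a),B\rangle^2\le\|B\|_F^2$ for every tensor $B$.

## 2. The hiding cost

The cost $c_k(p)$ is unchanged if we rotate $h$ or $g$, add or delete coordinates on which $p$ does not depend, multiply $p$ by a nonzero constant, or add a polynomial in $h$. In particular, $c_k(\|Ah+Bg\|^2)\ge\varepsilon_k(r)$ whenever $A,B$ have $r$ rows and $B\neq0$.

Let $\mathbf q(g)$ be the vector of orthonormal Hermite polynomials in $g$ of degrees $1,\dots,k$. Approximate hiding can be made exact at small cost.

**Lemma 1.** There is $L=L(k,\dim g)$ such that, for every $p$ and $Z$,
$$c_k(p)\le\mathbb P(Z\ne p(h,g))+L\,\mathbb E\big\|\mathbb E[\mathbf q(g)\mid h,Z]\big\|.$$

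*Proof.* Put $\Psi=(\mathbb E\,\mathbf q\mathbf q^T\mathbf 1_{\|g\|\le1})^{-1}\mathbf q\,\mathbf 1_{\|g\|\le1}$ and $L=\sup\|\Psi\|$. Then $\mathbb E\,\mathbf q\Psi^T=I$.

Let $\nu$, $\pi$ and $\gamma$ be the laws of $(h,g,Z)$, $(h,Z)$ and $g$. Put $b(h,z)=\mathbb E[\mathbf q\mid h,Z=z]$. Define the nonnegative measure
$$\nu_1=\big(L\|b(h,z)\|-\langle b(h,z),\Psi(g)\rangle\big)\,\pi(dh,dz)\,\gamma(dg).$$
Since $\mathbb E[b\mid h]=0$, its $(h,g)$-marginal has density $\lambda(h)=L\,\mathbb E[\|b\|\mid h]$ with respect to Gaussian measure. Integrating $\mathbf q(g)$ over $g$ gives $-b\,\pi$ under $\nu_1$ and $b\,\pi$ under $\nu$.

Hence $(\nu+\nu_1)/(1+\lambda(h))$ is a $k$-hiding law with the correct Gaussian marginal. It is at most $\nu+\nu_1$, and $\nu_1$ has mass $L\,\mathbb E\|b\|$. ∎

**Lemma 2.** Let $p_N\to p$ coefficientwise, all of degree at most two. If $p$ depends on $g$, then $\limsup c_k(p_N)\le c_k(p)$.

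*Proof.* We may assume $\partial p/\partial g_1\ne0$ almost everywhere. Fix $\alpha>0$. Choose a smooth cutoff $\chi$, compactly supported in $\{\partial p/\partial g_1\ne0\}$, that equals one with Gaussian probability at least $1-\alpha$.

For large $N$, the implicit function theorem gives functions $t_N$ near the support of $\chi$, tending to zero in $C^1$, with
$$p_N(h,g_1+t_N(h,g),g_2,\dots)=p(h,g).$$
Let $T_N$ add $\chi t_N$ to the coordinate $g_1$. For large $N$ these maps are diffeomorphisms tending to the identity in $C^1$. So the law of $T_N(h,g)$ tends to the standard Gaussian in total variation. By maximal coupling there are standard Gaussian pairs $(h^N,g^N)$ equal to $T_N(h,g)$ with probability $1-o(1)$.

Let $Z$ be $k$-hiding for $(h,g)$. Then
$$\mathbb P(Z\ne p_N(h^N,g^N))\le\mathbb P(Z\ne p(h,g))+\alpha+o(1).$$
For every measurable $F$ with $\|F\|\le1$,
$$\mathbb E\langle F(h^N,Z),\mathbf q(g^N)\rangle\le\mathbb E\|\mathbf q(g^N)-\mathbf q(g)\|+2\,\mathbb E\|\mathbf q(g)\|\mathbf 1_{h^N\ne h}.$$
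The right side tends to zero and does not depend on $F$. Apply Lemma 1, let $\alpha\to0$, and take the infimum over $Z$. ∎

**Lemma 3.** Theorem 2(3) holds.

*Proof.* Otherwise there are $\alpha>0$ and, for arbitrarily large $k$, a polynomial $p=\|Ah+Bg\|^2$ with $B\ne0$ and a $k$-hiding $Z$ with $\mathbb P(Z=p)>\alpha$.

Condition on a suitable value of $(h,Z)$ and standardize. This gives a law $\nu_k$ with an atom of mass at least $\alpha$, whose first $\lfloor k/2\rfloor$ moments equal those of a Gaussian quadratic polynomial $Q_k$ of mean zero and variance one. The atom lies in $[-\alpha^{-1/2},\alpha^{-1/2}]$.

The $Q_k$ have uniformly subexponential tails. Along a subsequence they converge, with all moments, to a law $\nu$ determined by its moments. The Carbery–Wright inequality [22] gives $\mathbb P(|Q_k-t|\le\delta)\le C\sqrt\delta$, so $\nu$ has no atoms. But $\nu_k\to\nu$ by the method of moments, so $\nu$ has an atom of mass at least $\alpha$. ∎

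## 3. The algorithm

Fix $r$, $k=2\ell$, and $\varepsilon<\min\{1/2,\varepsilon_k(r)\}$. We first isolate an event that depends only on the $a_i$. The rest of the analysis is deterministic.

### 3.1 Regular designs

Let $M_j(a)$ be $\mathcal H_j(a)$ reshaped as an $n^{\lceil j/2\rceil}\times n^{\lfloor j/2\rfloor}$ matrix. Call $(a_i)$ **$\eta$-regular** if:

- **(R1)** The empirical and Gaussian measures of every halfspace differ by at most $\eta$.
- **(R2)** For $1\le j\le k$ and every matrix $B$,
$$\hat{\mathbb E}|\langle M_j(a_i),B\rangle|\le\mathbb E|\langle M_j(a),B\rangle|+\eta\|B\|_*.$$

**Lemma 4.** Fix $\eta>0$. If $\ell=1$ and $m\ge C(\eta)n$, the design is $\eta$-regular with probability at least $1-3e^{-n}$. If $\ell\ge2$ and $m\ge n^\ell\log^2n$, it is $\eta$-regular with probability $1-o(1)$.

*Proof.* Halfspaces have VC dimension $n+1$, so (R1) holds with probability $1-e^{-n}$ when $m\ge C(\eta)n$.

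Let $A_i$ be i.i.d. random matrices, $\sigma_i$ independent random signs, and $f$ a 1-Lipschitz function with $f(0)=0$. Symmetrization and contraction [20, Lemma 6.3 and Theorem 4.12] give, for $q\ge1$,

$$\Big\|\sup_{\|B\|_*\le L}\big|(\hat{\mathbb E}-\mathbb E)f(\langle A_i,B\rangle)\big|\Big\|_{L^q}\le4L\,\Big\|\,\|\hat{\mathbb E}\sigma_iA_i\|\,\Big\|_{L^q}. \tag{5}$$

Suppose $A_i$ is $a_i$, $a_ia_i^T$ or $a_ia_i^T-I$, and $m\ge n$. A net of the sphere and Bernstein's inequality bound the last norm by $C\sqrt{n/m}$ for $q=n$. By Markov's inequality,

$$\text{the supremum in (5) is at most }CL\sqrt{n/m}\text{ with probability at least }1-e^{-n}. \tag{6}$$

This proves the case $\ell=1$.

For general $\ell$ we use the following bound [21]. Independent centered $d_1\times d_2$ matrices $S_i$ satisfy
$$\mathbb E\Big\|\sum S_i\Big\|\le C\sqrt{v\log(d_1+d_2)}+C\log(d_1+d_2)\big(\mathbb E\max_i\|S_i\|^2\big)^{1/2},$$
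where $v$ is the larger of $\|\sum\mathbb ES_iS_i^T\|$ and $\|\sum\mathbb ES_i^TS_i\|$.

Take $S_i=\sigma_iM_j(a_i)$. Isotropy gives $v\le mn^\ell$. Also $\|M_j(a)\|_F\le C(\|a\|^2+n)^{j/2}$, because $\mathcal H_j(a)$ is a fixed linear combination of tensor products of copies of $a$ and $I$. Therefore
$$\mathbb E\|\hat{\mathbb E}\sigma_iM_j(a_i)\|\le C\sqrt{\frac{n^\ell\log n}{m}}+C\frac{(n+\log m)^\ell\log n}{m}=o(1).$$
Now use (5) with $q=1$. ∎

We will repeatedly use one consequence of (R1) and the Cramér–Wold theorem. Along any sequence of designs with $\eta\to0$, the empirical law of the coordinates of $a_i$ in any orthonormal frame of fixed size converges to the standard Gaussian. The frames may depend on the data.

Let $R(Y)$ be the $\lceil m/2\rceil$-th smallest of the numbers $|z_i-a_i^TYa_i|$.

**Lemma 5.** For every $\varepsilon<1/2$ there are $K\ge1$ and $\eta_0>0$, depending only on $\varepsilon$ and $r$, such that (R1) with $\eta\le\eta_0$ implies
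$$K^{-1}\|X-Y\|_F-K\omega\le R(Y)\le K\|X-Y\|_F+K\omega\qquad(Y\in\mathcal P_r).$$

*Proof.* Let $\alpha=(1/2-\varepsilon)/4$. For large $K$ and small $\eta_0$, every symmetric $H$ of rank at most $2r$ with $\|H\|_F=1$ has $|a_i^THa_i|\in[1/K,K]$ for all but $\alpha m$ indices. If not, diagonalize a sequence of counterexamples and pass to a limit. The limit is a nonzero Gaussian quadratic form, which is almost surely finite and nonzero. This is a contradiction.

Take also $K\ge1/\alpha$. Then $|e_i|\le K\omega$ for all but $\alpha m$ indices. Since $\varepsilon+2\alpha<1/2$, more than half of the absolute residuals lie between the two stated bounds. ∎

In particular, minimizing $R$ over $\mathcal P_r$ gives error at most $2K^2\omega$. To make this efficient, we will reduce the search to a bounded list of candidates.

### 3.2 A spectral step for arbitrary weights

Fix a large integer $N$. Given a subspace $V$, weights $w_i\in[-1,1]$ and $1\le j\le k$, define a subspace $W(V,w,j)$ as follows.

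Reshape $P_{V^\perp}^{\otimes j}\,\hat{\mathbb E}\,w_i\mathcal H_j(a_i)$ into a matrix $M$ of the same shape as $M_j$. Let $x_1,\dots,x_q$ be its left singular vectors with singular value at least $1/N$. Reshape each $x_s$ into a matrix $L_s$ with $n$ rows, and put $\Gamma=\sum_sL_sL_s^T$. Let $W\subseteq V^\perp$ be spanned by the eigenvectors of $\Gamma$ with eigenvalue at least $1/(8N^2)$.

**Lemma 6.** If the design is $1/(2N)$-regular, then $\dim W\le32N^4$. Every unit $u\in V^\perp$ with $|\hat{\mathbb E}\,w_i\mathrm{He}_j(\langle a_i,u\rangle)|\ge2/N$ satisfies $\|P_Wu\|^2\ge1/(32N^4)$.

*Proof.* By (R2), $\langle M,B\rangle\le\|B\|_F+\|B\|_*/(2N)$ for all $B$. Hence $\|M\|\le2$. Testing against the top $q$ singular pairs gives $q/N\le\sqrt q+q/(2N)$. So $\operatorname{tr}\Gamma=q\le4N^2$, which bounds $\dim W$.

Put $b=\lceil j/2\rceil$. The hypothesis on $u$ gives
$$\frac2N\le\big|(u^{\otimes b})^TMu^{\otimes(j-b)}\big|\le2\Big(\sum_s\langle x_s,u^{\otimes b}\rangle^2\Big)^{1/2}+\frac1N.$$
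Since $|\langle x_s,u^{\otimes b}\rangle|\le\|L_s^Tu\|$, we obtain
$$\frac1{4N^2}\le u^T\Gamma u\le4N^2\|P_Wu\|^2+\frac1{8N^2}.\qquad∎$$

So even an adversary who controls the weights can create only boundedly many false directions, and cannot mask a true one.

### 3.3 The iteration

Start from $X_0=0$. Given $Y=X_T$, put $R=R(Y)$. If $R=0$, keep $Y$. Otherwise proceed as follows.

1. Set $\zeta_i=\arctan\big((z_i-a_i^TYa_i)/R\big)$ and $V=\operatorname{range}Y$.
2. Repeat the following $N^7$ times. Form all *test weights*
$$w_i=\cos(t\zeta_i+\langle\xi,a_i\rangle)\quad\text{and}\quad w_i=\sin(t\zeta_i+\langle\xi,a_i\rangle),$$
where $t$ is an integer with $|t|\le N$, and $\xi$ runs over a $1/N$-net of the ball of radius $N$ in $V$. Replace $V$ by the sum of $V$ and all the spaces $W(V,w,j)$, $1\le j\le k$.
3. Let $\Delta$ run over a $1/N$-net of the symmetric matrices supported on $V$ with $\|\Delta\|_F\le N$. Project each $Y+R\Delta$ onto $\mathcal P_r$ in Frobenius norm. Among these projections and $Y$, let $X_{T+1}$ minimize $R(\cdot)$.

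On a $1/(2N)$-regular design, Lemma 6 bounds all subspace dimensions and net sizes in terms of $N,r,k$. One iteration then costs $O(mn^{2\ell})$.

The next lemma shows that an adversary below the hiding threshold cannot stop step 2 from making progress.

**Lemma 7.** Fix $K,\delta>0$. The following holds for all sufficiently large $N$, depending only on $K,\delta,r,k,\varepsilon$. Let the design be $1/(2N)$-regular, and let $Y\in\mathcal P_r$, $R>0$ and $V\supseteq\operatorname{range}Y$. Put $H=(X-Y)/R$, and suppose
$$\|H\|_F\le2K,\qquad\omega\le R/N,\qquad\|P_{V^\perp}H\|_F\ge\delta.$$
Then there are a test weight $w$, an index $1\le j\le k$ and a unit vector $u\in V^\perp$ with
$$|\hat{\mathbb E}\,w_i\mathrm{He}_j(\langle a_i,u\rangle)|\ge2/N,\qquad P_{V^\perp}H^2P_{V^\perp}\succeq N^{-2}uu^T.$$

*Proof.* Suppose there are counterexamples with $N\to\infty$. The dimensions and sample sizes may vary with $N$. We pass to subsequences freely.

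*Reduction to fixed dimension.* Put
$$E_1=P_V(\operatorname{range}X+\operatorname{range}Y),\qquad E_2=P_{V^\perp}\operatorname{range}X.$$
Their dimensions are at most $2r$ and $r$, and we may assume they are constant. The matrix $H$ is supported on $E_1\oplus E_2$.

Choose an orthonormal basis of $E_1$. Choose one of $E_2$ that diagonalizes $P_{V^\perp}H^2P_{V^\perp}$, with eigenvalues $\lambda_{1,N}\ge\lambda_{2,N}\ge\cdots$. Let $(h_i,g_i)$ be the coordinates of $a_i$ in these bases, and write $a_i^THa_i=p_N(h_i,g_i)$.

The polynomial $Rp_N$ equals $\|Ah+Bg\|^2$ minus a polynomial in $h$, where $A,B$ have $r$ rows. We have $B\neq0$ because $P_{V^\perp}H\ne0$. Thus $c_k(p_N)\ge\varepsilon_k(r)$.

We may assume $p_N\to p$ and $\lambda_{s,N}\to\lambda_s$. Since $\sum_s\lambda_s\ge\delta^2$, the number $d$ of positive $\lambda_s$ is at least one. Each $\lambda_s$ is the squared norm of the corresponding row in the matrix of $p$. Hence $p$ depends on $g$, and only through its first $d$ coordinates, which we call $g'$. Lemma 2 gives
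$$c_k(p)\ge\varepsilon_k(r)>\varepsilon. \tag{7}$$

*The limiting adversary.* The empirical laws of $(h_i,g_i,\zeta_i)$ are tight. Let $(h,g,\zeta)$ be a limit. By (R1), $(h,g)$ is standard Gaussian.

Outside the outlier set, $\zeta_i=\arctan(p_N(h_i,g_i)+e_i/R)$. Both $e_i/R$ and $(p_N-p)(h_i,g_i)$ tend to zero in empirical probability. Apply the portmanteau theorem to the open sets $\{|\zeta-\arctan p|>s\}$, and let $s\downarrow0$. This gives
$$\mathbb P(\zeta\ne\arctan p(h,g))\le\varepsilon.$$

Let $Z=\tan\zeta$, with $Z=0$ when $|\zeta|=\pi/2$. By (7), $Z$ is not $k$-hiding for $(h,g')$. The polynomials $\mathrm{He}_j(\langle g',u\rangle)$, with $\|u\|=1$ and $1\le j\le k$, span the mean-zero polynomials of degree at most $k$. So one of them has nonzero conditional expectation given $(h,\zeta)$.

By uniqueness of Fourier transforms on the product of a circle and a Euclidean space, there are an integer $t$, a vector $\xi$, and $F\in\{\cos,\sin\}$ with
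$$\mathbb E\,F(t\zeta+\langle\xi,h\rangle)\,\mathrm{He}_j(\langle g',u\rangle)\ne0. \tag{8}$$

*Return to the sample.* Embed $u$ as a unit vector $u_N\in E_2$. Embed $\xi$ in $E_1$, and replace it by a net point within distance $1/N$. By (R1), this replacement changes $\langle\xi,a_i\rangle$ by a quantity tending to zero in empirical probability.

For large $N$ we obtain test weights $w$ such that $w_i\mathrm{He}_j(\langle a_i,u_N\rangle)$ converges in empirical law to the variable in (8). Applying (R2) to the rank-one matrix obtained by reshaping $u_N^{\otimes j}$ gives
$$\limsup\hat{\mathbb E}|\mathrm{He}_j(\langle a_i,u_N\rangle)|\le\mathbb E|\mathrm{He}_j(\langle g',u\rangle)|.$$
Together with convergence in law, this implies uniform integrability. So the empirical correlations converge to the nonzero number (8), and eventually exceed $2/N$ in absolute value.

Finally, $P_{V^\perp}H^2P_{V^\perp}\succeq\lambda_{d,N}u_Nu_N^T$ and $\lambda_{d,N}\to\lambda_d>0$. Both conclusions hold for large $N$, a contradiction. ∎

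### 3.4 Proof of Theorem 2(1)

Take $K,\eta_0$ from Lemma 5 and put $\delta=1/(12K)$. Choose $N>\max\{128K^2,1/\eta_0\}$ large enough for Lemma 7. By Lemma 4 we may assume that the design is $1/(2N)$-regular. We claim that
$$R(X_{T+1})\le\tfrac12R(X_T)+N\omega. \tag{9}$$

If $R\le N\omega$, this holds because $R(X_{T+1})\le R$. Otherwise Lemma 5 gives $\|H\|_F\le K+K^2/N\le2K$.

As long as $\|P_{V^\perp}H\|_F\ge\delta$, Lemmas 6 and 7 show that one of the spaces added in step 2 satisfies
$$\|P_WH\|_F^2\ge N^{-2}\|P_Wu\|^2\ge1/(32N^6).$$
Thus $\|P_VH\|_F^2$ grows by at least this amount. It cannot exceed $4K^2<N/32$. So after $N^7$ repetitions we have $\|P_{V^\perp}H\|_F<\delta$, and hence $\|H-P_VHP_V\|_F\le2\delta$.

Some net point therefore has $\|Y+R\Delta-X\|_F\le3\delta R$. Its projection onto $\mathcal P_r$ is within $6\delta R$ of $X$. By Lemma 5, its median residual is at most $R/2+K\omega$. This proves (9).

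Iterating gives $R(X_T)\le2^{-T}R(0)+2N\omega$. Lemma 5 now yields (3). ∎

## 4. Proof of Theorem 2(2)

Choose $A$, $B\ne0$ and a $k$-hiding $Z$ with $\mathbb P(Z\ne\|Ah+Bg\|^2)<\varepsilon$. Constants in this section may depend on $r$ and $k$.

Write $a=(h,a')\in\mathbb R^r\times\mathbb R^{n-r}$. Let $O$ be a uniformly random $(n-r)\times r$ matrix with orthonormal columns, and define $X_O\in\mathcal P_r$ by
$$a^TX_Oa=\|Ah+BO^Ta'\|^2.$$
Under $P_O$, draw $a$ from the standard Gaussian, and draw $z$ from the conditional law of $Z$ given $(h,g)=(h,O^Ta')$. Under $P_0$, let $y=(h,z)$ have the same marginal law, and let $a'$ be an independent standard Gaussian.

Put $b_j(y)=\mathbb E[\mathcal H_j(g)\mid(h,Z)=y]$. Then $b_j=0$ for $1\le j\le k$, and
$$\mathbb E_{P_O}[\mathcal H_j(a')\mid y]=O^{\otimes j}b_j(y),\qquad\mathbb E\|b_j\|_F^2\le\binom{j+r-1}{j}\le r^j.$$
For an independent copy $O'$, put $s=\|O^TO'\|$ and $\kappa_j=\mathbb E_y\langle O^{\otimes j}b_j,O'^{\otimes j}b_j\rangle$. Then
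$$|\kappa_j|\le\binom{j+r-1}{j}s^j,\qquad\|s\|_{L^q}\le C\sqrt{q/n}\quad(q\ge1). \tag{10}$$
The second bound holds because each entry of $O^TO'$ is distributed as a coordinate of a random unit vector.

We may assume $\delta<1$. Let $m\le n^{(k+1)/2-\delta}$ and $D=\lceil n^{\delta/(k+1)}\rceil$. Then $m(D/n)^{(k+1)/2}\to0$.

**Low degree.** Let $f$ have degree at most $D$ in the $a_i'$. Expand it in Hermite tensors of the $a_i'$, with coefficients depending on the $y_i$. By Cauchy–Schwarz, the difference of its two means is at most $\Lambda$ times its standard deviation under $P_0^{\otimes m}$, where
$$\Lambda^2=\sum_{0<j_1+\dots+j_m\le D}\mathbb E_{O,O'}\prod_{i=1}^m\kappa_{j_i}\le\Big(1+\sum_{j>k}(C\sqrt{D/n})^j\Big)^m-1=o(1).$$

**Statistical queries.** By (10),
$$\sum_{j>k}|\kappa_j|\le\chi:=Cs^{k+1}(1-s)^{-r}.$$
Also $2(1-s)\ge\det(I-O^TO'O'^TO)$. By Wilks' formula [23], this determinant is distributed as a product of independent $\mathrm{Beta}\big((n-2r-i+1)/2,\,r/2\big)$ variables, $1\le i\le r$. Their negative moments of order $o(n)$ are bounded. Cauchy–Schwarz now gives
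$$\|\chi\|_{L^D}\le C(D/n)^{(k+1)/2}=o(1/m).$$

Let $\mathcal B$ be a set of frames of probability at least $e^{-D}$, and let $P_{\mathcal B}$ be the average of $P_O$ over $\mathcal B$. Consider the series
$$L_{\mathcal B}=1+\sum_{j>k}\big\langle\mathbb E[O^{\otimes j}\mid O\in\mathcal B]\,b_j(y),\mathcal H_j(a')\big\rangle.$$
Orthogonality and Hölder's inequality give
$$\|L_{\mathcal B}-1\|_{L^2(P_0)}^2\le\mathbb E[\chi\mid O,O'\in\mathcal B]\le e^2\|\chi\|_{L^D}=o(1/m). \tag{11}$$
This series is the density of $P_{\mathcal B}$ with respect to $P_0$. Indeed, conditionally on almost every $y$, the measures $P_{\mathcal B}$ and $L_{\mathcal B}P_0$ have the same moments in $a'$, and both have finite Laplace transforms.

Fix a query with means $p_O$ and $p_0$. If $p_0$ is not a valid $\mathrm{VSTAT}(m)$ answer under $P_O$, then
$$p_0(1-p_0)\le p_O(1-p_O)+|p_O-p_0|<2m(p_O-p_0)^2.$$
Let $\mathcal B$ be the set of such $O$ with a given sign of $p_O-p_0$. If it had probability at least $e^{-D}$, then (11) and Cauchy–Schwarz would bound the average of $|p_O-p_0|$ over $\mathcal B$ by $o(1)\sqrt{p_0(1-p_0)/m}$. This contradicts the last display. So $p_0$ is a valid answer except with probability $2e^{-D}$ over $O$.

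Let the oracle answer $p_0$ whenever this is valid. Fix the algorithm's internal randomness, and suppose it makes at most $e^{D/2}$ queries. With probability $1-o(1)$ it sees only the answers of $P_0$, and so outputs a fixed matrix.

Finally, $\|X_O\|_F$ is a constant, and
$$\|X_O-X_{O'}\|_F^2\ge2\|B^TB\|_F^2(1-s^2).$$
Since $s\to0$ in probability, any fixed matrix is within $\|B^TB\|_F/2$ of $X_O$ with probability $o(1)$. ∎

## 5. The threshold for phase retrieval

By Theorem 2, Theorem 1 follows from

$$\varepsilon_2(1)=\varepsilon_3(1)=\varepsilon_*<\varepsilon_4(1). \tag{12}$$

The left side of (4) decreases in $\tau$. It exceeds $1$ at $\tau=0.992$ and is below $1$ at $\tau=1$. In particular $\varepsilon_*<\mathbb P(|g^2-1|>0.992)<0.230$.

Put $Q_\mu=(g+\mu)^2-1-\mu^2$. Integration by parts gives, for $t\ge0$,
$$G_\mu(t):=\mathbb E\,Q_\mu\mathbf 1_{|g+\mu|>t}=(t+\mu)\phi(t-\mu)+(t-\mu)\phi(t+\mu). \tag{13}$$
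Equation (4) says that $G_0(\sqrt{1+\tau_*})+G_0(\sqrt{1-\tau_*})=G_0(1)$. Equivalently, the event $\{|Q_0|>\tau_*\}$ carries exactly half of $\mathbb E|Q_0|$.

### 5.1 An attack of cost $\varepsilon_*$

Consider the four events
$$S_+=\{Q_0>\tau_*\},\quad I_+=\{0<Q_0\le\tau_*\},\quad I_-=\{-\tau_*\le Q_0\le0\},\quad S_-=\{Q_0<-\tau_*\},$$
and the measure $\lambda(E)=\mathbb E|Q_0|\mathbf 1_E$. Each of $S_+\cup I_+$, $S_-\cup I_-$ and $S_+\cup S_-$ has half of the total $\lambda$-mass. Hence $\lambda(S_\pm)=\lambda(I_\mp)$.

On $I_+\cup I_-$ set $Z=g^2$. On $S_\pm$, draw $Z$ independently from the law of $g^2$ under the normalized restriction of $\lambda$ to $I_\mp$.

For every bounded $F$, the contributions of $S_\pm$ and $I_\mp$ to $\mathbb E[Q_0F(Z)]$ cancel. So $\mathbb E[g^2\mid Z]=1$. Odd conditional moments vanish by symmetry. Thus $Z$ is 3-hiding, and $\varepsilon_2(1)\le\varepsilon_3(1)\le\varepsilon_*$.

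### 5.2 No attack is cheaper

For $\tau>0$ put
$$f_\tau(x)=\min\{|x|,2\tau-|x|\},\qquad v_\tau(Q)=\frac{\mathbb Ef_\tau(Q)}{2\tau}.$$
If $\varsigma\in\{\pm1\}$ and $\varsigma Q=|Q|$ outside an event $S$, then pointwise
$$\varsigma Q+2\tau\mathbf 1_S\ge f_\tau(Q). \tag{14}$$

Let $Z$ be 2-hiding and $p=\|Ah+Bg\|^2$. Take
$$Q=p-\mathbb E[p\mid h],\qquad S=\{Z\ne p\},\qquad\varsigma=\operatorname{sign}(Z-\mathbb E[p\mid h]), \tag{15}$$
with $\operatorname{sign}0=1$. Hiding gives $\mathbb E[\varsigma Q\mid h]=0$. For $r=1$ we may rescale to $p=(g+\alpha h)^2$, and (14) gives
$$\mathbb P(S\mid h)\ge\sup_\tau v_\tau(Q_\mu)\Big|_{\mu=\alpha h}. \tag{16}$$

The next inequality therefore proves $\varepsilon_2(1)\ge\varepsilon_*$. It says that the adversary is best off when the algorithm knows nothing about the signal.

**Lemma 8.** For all $\mu$, $\sup_\tau v_\tau(Q_\mu)\ge\varepsilon_*$. For every $\mu_0>0$, the infimum of the left side over $|\mu|\ge\mu_0$ is strictly larger than $\varepsilon_*$.

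*Proof.* By symmetry take $\mu\ge0$. For centered $Q$,
$$\begin{aligned}v_\tau(Q)&=\mathbb P(|Q|>\tau)+\tau^{-1}\big(\mathbb EQ_+-\mathbb E|Q|\mathbf 1_{|Q|>\tau}\big)\\&=1+\tau^{-1}\big(\mathbb EQ_+-\mathbb E(Q-\tau)_+-\mathbb E(Q+\tau)_+\big).\end{aligned} \tag{17}$$
The first line gives $v_{\tau_*}(Q_0)=\varepsilon_*$.

*Case $0\le\mu\le1$.* The supremum over $\tau$ is invariant under scaling of $Q$. So replace $Q_\mu$ by $x^2-1$, where
$$x=\frac{g+\mu}{\sqrt{1+\mu^2}}\sim N(\rho,\sigma^2),\qquad\sigma^2=1-\rho^2\ge\tfrac12.$$
Let $J_t(\rho)=\mathbb E(x^2-t^2)_+$ and $t_\pm=\sqrt{1\pm\tau_*}$. By (17),
$$v_{\tau_*}(x^2-1)=1+(J_1-J_{t_+}-J_{t_-})/\tau_*.$$

Let $\varphi$ be the density of $x$. The identity $\partial_\rho\mathbb EF(x)=\mathbb EF'(x)-\rho\,\mathbb EF''(x)$, with distributional derivatives, gives
$$\begin{aligned}J_t'(\rho)&=2\sigma^2\big(\varphi(t)-\varphi(-t)\big)-2\rho t\big(\varphi(t)+\varphi(-t)\big)\\&=-\frac{4\sigma}{\sqrt{2\pi}}\,e^{-(t^2+\rho^2)/(2\sigma^2)}\,\psi(\rho t/\sigma^2),\end{aligned}$$
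where $\psi(u)=u\cosh u-\sinh u$.

The power series of $\psi$ shows that $\psi(u)/u^3$ is positive and increasing for $u>0$. So for $\rho>0$ each $J_t'$ is negative, and
$$\frac{|J_{t_+}'|}{|J_1'|}\ge e^{-\tau_*/(2\sigma^2)}t_+^3\ge e^{-\tau_*}(1+\tau_*)^{3/2}>1.$$
The last step uses $\frac32\log(1+\tau)>\tau$ on $(0,1]$, which follows from concavity and $\frac32\log2>1$. Hence $v_{\tau_*}(x^2-1)$ is strictly increasing in $\mu\in[0,1]$.

*Case $\mu\ge1$.* Take $\tau=2\mu$, so that $\sqrt{1+\mu^2\pm\tau}=\mu\pm1$. From (13) and (17),
$$v_{2\mu}(Q_\mu)=\mathbb P(|g|>1)-2\phi(1)+\frac{G_\mu(\sqrt{1+\mu^2})}{2\mu}+\frac1{2\mu}\int_{-1}^1u\,\phi(2\mu+u)\,du.$$
Put $d=\sqrt{1+\mu^2}-\mu$, so that $1/d-d=2\mu$. Then
$$G_\mu(\sqrt{1+\mu^2})\ge\frac{\phi(d)}d\ge\phi(0)\Big(2\mu+\frac d2\Big).$$
The integral is at least $-I(\mu)$, where $I(\mu)=\int_0^1u\,\phi(2\mu-u)\,du$. Therefore
$$v_{2\mu}(Q_\mu)\ge\big[\mathbb P(|g|>1)-2\phi(1)+\phi(0)\big]-\frac d{2\mu}\Big(\frac{I(\mu)}d-\frac{\phi(0)}2\Big).$$
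The bracket equals $0.23231\ldots$

For $u\in[0,1]$ and $\mu\ge1$, the logarithmic derivative of $\phi(2\mu-u)/d$ in $\mu$ is $-2(2\mu-u)+(1+\mu^2)^{-1/2}<0$. Thus
$$\frac{I(\mu)}d\le\frac{I(1)}{\sqrt2-1}=\frac{2\,\mathbb P(1<g<2)-\phi(1)+\phi(2)}{\sqrt2-1}<0.203.$$
Since $\phi(0)/2>0.199$ and $d/(2\mu)<1/4$, we get $v_{2\mu}(Q_\mu)>0.231>\varepsilon_*$. ∎

### 5.3 Four moments cost strictly more

Suppose $\varepsilon_4(1)=\varepsilon_*$. Choose 4-hiding variables for $(g+\alpha_Nh)^2$ whose costs tend to $\varepsilon_*$. By (16) and the strict part of Lemma 8, $\alpha_N\to0$.

Take a weak limit of the triples $(g,\varsigma,\mathbf 1_S)$ from (15). In the limit, $\mathbb P(S)=\varepsilon_*$ and $\varsigma Q_0=|Q_0|$ outside $S$. Since the marginal of $g$ is fixed, moments pass to the limit. So the first four moments of $g$ given $\varsigma$ are Gaussian.

Both sides of (14), with $Q=Q_0$ and $\tau=\tau_*$, now have mean $2\tau_*\varepsilon_*$. Equality therefore holds almost surely. This forces $\varsigma=1$ on $\{0<Q_0<\tau_*\}$ and $\varsigma=-1$ on $\{Q_0>\tau_*\}$.

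The event $\{\varsigma=1\}$ thus has positive probability, and $g^2\le1+\tau_*<2$ on it. Then
$$3=\mathbb E[g^4\mid\varsigma=1]\le2\,\mathbb E[g^2\mid\varsigma=1]=2,$$
a contradiction. This proves (12) and Theorem 1. ∎

## 6. Proof of Theorem 3

Let $Q=a^THa$ be nonzero, and let $\tau$ be the level in the definition of $\theta(Q)$. Then $\mathbb Ef_\tau(Q)=2\tau\theta(Q)$. By (14),
$$|Q|(1-2\cdot\mathbf 1_S)+2\tau\mathbf 1_S\ge f_\tau(Q). \tag{18}$$
So every event carrying at least half of $\mathbb E|Q|$ has probability at least $\theta(Q)$.

**A first-moment bound.** If $H$ has eigenvalues $\lambda_j$, then
$$|\mathbb Ee^{itQ}|=\prod_j(1+4\lambda_j^2t^2)^{-1/4}\le(1+4\|H\|_F^2t^2)^{-1/4}.$$
Use $\mathbb E|Q|=\frac2\pi\int_0^\infty(1-\operatorname{Re}\mathbb Ee^{itQ})\,t^{-2}dt$ and $\operatorname{Var}Q=2\|H\|_F^2$. Integration by parts and a beta integral give
$$\mathbb E|Q|\ge c_0\sqrt{\operatorname{Var}Q},\qquad c_0=\frac{\Gamma(3/4)}{\sqrt{2\pi}\,\Gamma(5/4)}=0.539\ldots>\frac8{15}. \tag{19}$$

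**Recovery.** Let $H\neq0$ have at most $r$ negative eigenvalues, and scale it so that $\tau=1$. Then $\mathbb E|Q|=2\,\mathbb E|Q|\mathbf 1_{|Q|\le1}\le2$. So $|\operatorname{tr}H|\le2$, and $\|H\|_F\le3$ by (19). Writing $H=H_+-H_-$ for its positive and negative parts,
$$\|H\|_*=\operatorname{tr}H+2\operatorname{tr}H_-\le2+2\sqrt r\,\|H\|_F\le8\sqrt r.$$

Put $Q_i=a_i^THa_i$. By (6), with probability at least $1-e^{-n}$, all such $H$ satisfy $\hat{\mathbb E}f_1(Q_i)\ge2s_r-\gamma$. For every $S$ with $|S|\le\varepsilon m$, (18) then gives
$$\frac1m\Big(\sum_{i\notin S}|Q_i|-\sum_{i\in S}|Q_i|\Big)\ge\gamma\ge\frac\gamma3\|H\|_F.$$
The inequality between the outer terms is homogeneous, so it holds without the scaling.

The matrix $H=\hat X-X$ has at most $r$ negative eigenvalues, since its quadratic form is nonnegative on $\ker X$. Optimality gives $\sum_i|\beta_i+e_i-Q_i|\le\sum_i|\beta_i+e_i|$. With $S=\operatorname{supp}\beta$, the triangle inequality bounds the left side of the last display by $2\omega$. Hence $\|H\|_F\le6\omega/\gamma$.

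**Failure.** If $\varepsilon>s_r$, fix an admissible $H$ with $\theta(Q)<\varepsilon$, and pad it with zeros to size $n$. Choose $\tau'<\tau$ with $\mathbb P(|Q|>\tau')<\varepsilon$. Let $X=H_-$, and replace the measurements in $S=\{i:|Q_i|>\tau'\}$ by $a_i^TH_+a_i$.

The objective (2) equals $\sum_{i\in S}|Q_i|$ at $X$ and $\sum_{i\notin S}|Q_i|$ at $H_+$. By the law of large numbers, with probability tending to one, $|S|\le\varepsilon m$ and the second value is smaller.

**The bound $s_r\ge1/17$.** Write $\theta=\theta(Q)$. Apply Cauchy–Schwarz to the covariance of $|Q|$ and $\mathbf 1_{|Q|>\tau}$. Using $\operatorname{Var}|Q|\le\operatorname{Var}Q$ and (19), we get
$$\tfrac12-\theta<\tfrac{15}8\sqrt{\theta(1-\theta)}.$$
This fails for $\theta\le1/17$.

**The bound $s_r<0.112$.** Let $g'\sim N(0,I_d)$ be independent of $g\sim N(0,1)$. The form $\|g'\|^2/(4d)-g^2$ has one negative eigenvalue, and converges in $L^1$ to $\frac14-g^2$ as $d\to\infty$. We have
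$$\mathbb E|g^2-\tfrac14|=\tfrac34+2\phi(\tfrac12)-\tfrac32\,\mathbb P(|g|<\tfrac12)<0.880.$$
The event $E=\{|g|>1.59\}$ has probability $0.1118\ldots$, and
$$\mathbb E|g^2-\tfrac14|\mathbf 1_E=3.18\,\phi(1.59)+\tfrac34\,\mathbb P(E)>0.442.$$
So for large $d$ it carries more than half of the $L^1$ mass of the form. Hence $s_r\le s_1\le\mathbb P(E)<0.112$.

**The bound $s_r\le\varepsilon_2(r)$.** In (15), the identity $\mathbb E\,\varsigma Q=0$ shows that $S$ carries at least half of $\mathbb E|Q|$. After an arbitrarily small enlargement, it carries strictly more than half. Now $-Q$ is the $L^1$ limit, as $d\to\infty$, of the forms
$$\|Ah\|^2+\|B\|_F^2\,\|g'\|^2/d-\|Ah+Bg\|^2,$$
where $g'\sim N(0,I_d)$ is independent of everything else. Each form has at most $r$ negative eigenvalues. Thus $\mathbb P(S)\ge s_r$ for every 2-hiding $Z$. ∎
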